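# High-Dimensional Binary Variates: Minimax Estimation with Nonstationary Covariates and Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ binary series of length $T$ whose single indices are driven by integrated covariates and latent integrated factors. Kong, Wu and Ye (2025) give the average rate $T^{-1/4}+T^{1/4}N^{-1/2}$ for the maximum likelihood estimator of the coefficients, which yields consistency only when $T^{1/2}/N\to0$. For covariates that are independent across units and of the factors, we construct an estimator that is consistent whenever $N$ and $T$ diverge. Its rate is $T^{-1/4}+N^{-1}$, up to logarithmic factors under exponential tails and mixing, and up to an arbitrarily small power more generally. For the logit and probit links we prove a matching lower bound, so this is the minimax rate for all relative sizes of $N$ and $T$. In particular, about $T^{1/4}$ units are necessary and sufficient to do as well as with observed factors. We also show that some logarithmic loss is unavoidable, and that the dual rates known for one unit cannot hold uniformly in mean square over many units.

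## 1 Introduction

Factor models for binary data are well understood when the index is stationary or bounded. Likelihood theory is developed by Chen, Fernández-Val and Weidner (2021), Wang (2022) and Gao et al. (2023). Minimax bounds for related low-rank models appear in Davenport et al. (2014) and Huang and Gu (2026). An integrated index behaves differently, because it is near zero on only about $\sqrt T$ of the $T$ dates. For one series with observed regressors, Park and Phillips (2000) showed that the length of the coefficient vector is estimated at rate $T^{-1/4}$ and its direction at rate $T^{-3/4}$.

Kong, Wu and Ye (2025), henceforth KWY, introduced the panel version
$$
y_{it}=\mathbb I\{\epsilon_{it}\le \beta_i'x_{it}+\lambda_i'f_t\},\qquad i\le N,\ t\le T. \tag{1}
$$
The covariate $x_{it}\in\mathbb R^q$ is observed, the factor $f_t\in\mathbb R^r$ is latent, and both are $I(1)$. Their Theorem 3.1 and Corollary 3.1 bound the root mean square error of the maximum likelihood estimators of $\alpha_i=(\beta_i',\lambda_i')'$ by
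$$
O_P\big(T^{-1/4}+T^{1/4}N^{-1/2}\big). \tag{2}
$$
We know of no better bound for this model. The second term is the error of estimating a late factor $f_t$ from the roughly $N/\sqrt T$ units that are then informative.

We find that the coefficients need not inherit this error. Their minimax rate is
$$
T^{-1/4}+N^{-1}
$$
up to logarithmic factors. If $N=T^a$, the exponent $\min(a/2-1/4,\,1/4)$ in (2) becomes $\min(a,1/4)$, which is strictly larger for every $0<a<1$. The term $N^{-1}$ has a different origin from the second term of (2). A transitory component of the factor is confounded with the scale of $\epsilon_{it}$, and only dates on which two indices are near zero together can separate them.

The estimator is not the maximum likelihood estimator. It is built from the dates on which $y_{it}$ changes value. Several ingredients are borrowed. Crossing counts as estimates of local time go back to Azaïs (1989), and the size of the centred sums in Proposition A.1 is familiar from Wang and Phillips (2011). Step 3 is the least median regression of Rousseeuw (1984). Step 4 uses a Robbins–Monro recursion and removes bias by polynomial approximation and sample splitting, as in Lepski, Nemirovski and Spokoiny (1999) and Koltchinskii and Li (2023). The main new steps are the recovery of the factor path from switching dates (Proposition A.2), the estimation of the law of its increments at rate $N^{-1}$ (Proposition A.4), and the lower bounds.

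Section 2 gives the assumptions and the estimator, Section 3 the results, and Section 4 the questions left open. All proofs are in the Supplementary Material that follows.

*Notation.* We write $|\cdot|$ for the Euclidean or operator norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\Delta$ for the first difference in $t$. Constants $c,C>0$ may change from line to line. A dyadic number is a power of two.

## 2 Model and Estimation Procedure

### 2.1 Model Setup

The dimensions $q,r\ge1$ are fixed and known. The $\epsilon_{it}$ are i.i.d. with known distribution function $\Psi$, and are independent of the covariates and factors. Fix positive constants $c_0$ and $C_p$, $p\geq 1$.

**Assumption 1** (Integrated Processes).

(i) We have $\Delta x_{it}=e_{it}=\sum_{k\ge0}\Pi^e_k\varepsilon^e_{i,t-k}$ with $\Pi^e_0=I_q$, and $\Delta f_t=v_t=\sum_{k\ge0}\Pi^v_k\varepsilon^v_{t-k}$. Each of the two arrays of innovations is i.i.d. with mean zero. The dimension of $\varepsilon^v_t$ is fixed and may exceed $r$.

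(ii) The $N+1$ collections $(x_{i0},\varepsilon^e_{i\cdot})$ and $(f_0,\varepsilon^v_\cdot)$ are independent. Innovations dated $t\ge1$ are independent of the variables dated $t\le0$.

(iii) The singular values of $\Pi^e(1)=\sum_k\Pi_k^e$ and the eigenvalues of the long-run variance of $v_t$ are at least $c_0$. Also $|E\exp(\mathrm i\omega'\varepsilon^e_{it})|\le(1+c_0|\omega|^2)^{-c_0}$ for all $\omega$.

(iv) For every $p$, the $p$th absolute moments of the innovations and initial values are at most $C_p$, and so is $\sum_k(1+k)^p(|\Pi^e_k|+|\Pi^v_k|)$.

**Assumption 2** (Coefficients and Loadings). We have $c_0\le|\beta_i|\le1/c_0$, $|\lambda_i|\le1/c_0$ and $N^{-1}\sum_i\lambda_i\lambda_i'\succeq c_0I_r$.

**Assumption 3** (Link Function). We have $0<\Psi<1$, and $\Psi$ has finite moments and bounded derivatives of all orders.

The next condition serves only to replace small powers by logarithms.

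**Assumption 4** (Exponential Case). The link is logit or probit, $|\Pi^e_k|+|\Pi^v_k|\le e^{-c_0k}/c_0$, and every innovation and initial value $X$ satisfies $Ee^{c_0|X|}\le1/c_0$.

The filters and the laws of the innovations are unknown. Relative to KWY, we add the independence in Assumption 1(ii) and the lower bound on $|\beta_i|$, and we require more moments, faster decay of the filters and a smoother link. We drop their high-level Assumptions 4 and 5, their eigenvalue gaps, and every relation between $N$ and $T$. Some condition like Assumption 1(ii) is needed. If all units shared a covariate $x_t$, then replacing $(\beta_i,f_t)$ by $(\beta_i+G\lambda_i,\,f_t-G'x_t)$ would leave the data unchanged.

### 2.2 Estimation Procedure

Put $\sigma_i=|\beta_i|$, $b_i=\beta_i/\sigma_i$, $\gamma_i=\lambda_i/\sigma_i$ and $w_{it}=b_i'x_{it}+\gamma_i'f_t$. Call $t\ge2$ a *switch* of unit $i$ if $\Delta y_{it}\ne0$, and let $S_i(\tau)$ count its switches up to date $\tau$. For $\alpha=(\beta',\lambda')'$ define
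$$
\Sigma=\operatorname{Var}(e_{it}),\quad m(z)=E|z+\Delta\epsilon_{it}|,\quad \mu(\alpha)=E\,m(\beta'e_{it}+\lambda'v_t),\quad \kappa_i=\beta_i/\mu(\alpha_i).
$$
The switches of one unit reveal $\kappa_i$. The relation $w_{it}\approx0$ at switches, used across units, reveals $\gamma_i$. The scale $\sigma_i$ then follows once the function $\mu$ is known. We learn $\mu$ from the early dates, when many indices are still near zero.

Let $n$ be the largest dyadic number not exceeding $\min(N,T^{1/4})$. Only the first $n^4$ dates are used, so **in this subsection and in Section A we write $T=n^4$**. Choose a dyadic $\ell\asymp n^{\eta'}$ with $\eta'>0$ small, or $\ell\asymp\log^2n$ under Assumption 4. Sample $n$ units without replacement, in random order, and call the two halves of the sample *folds*.

**Step 1 (covariate directions).** Let $\hat\Sigma$ be the time average of $e_{1t}e_{1t}'$. For every $i$ set
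$$
\hat\kappa_i=S_i(T)^{-1}\hat\Sigma^{-1}\sum_{t=2}^T\Delta y_{it}\,e_{it},\qquad \hat b_i=\hat\kappa_i/|\hat\kappa_i|.
$$

**Step 2 (factors).** A *candidate* for a fold consists of $(\tilde b_i,\tilde\gamma_i)$ for its units and $(\tilde f_t)_{t\le T}$. Its coordinates lie in $T^{-2}\mathbb Z$, and $1/2\le|\tilde b_i|\le2$, $|\tilde\gamma_i|\le\ell$, $|\tilde f_t|\le\ell^2\sqrt t$. It is *feasible* if
$$
|\tilde f_t-\tilde f_s|\le\ell^2|t-s|^{1/2}\ \text{ for all }s,t,\qquad |\tilde b_i'x_{it}+\tilde\gamma_i'\tilde f_t|\le\ell^2\ \text{ at every switch}.
$$
For each fold take the first feasible candidate in a fixed order. Then draw independent uniform dates $t_j\in(2^{-j}T,2^{1-j}T]$, $j=1,\dots,r$, the same for both folds. Set $\hat f_t=\sqrt T(\tilde f_{t_1},\dots,\tilde f_{t_r})^{-1}\tilde f_t$.

**Step 3 (loadings).** Let $\tau_i$ be the largest dyadic $\tau\le T$ with $S_i(\tau)\ge\sqrt\tau/\ell^3$, or $1$ if there is none. Take $\hat f_t$ from the first fold that does not contain $i$. Let $\hat\gamma_i$ minimize, over $|\gamma|\le\ell$, the median of $|\hat b_i'x_{it}+\gamma'\hat f_t|$ across the switches $t\le\tau_i$.

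**Step 4 (the function $\mu$).** Set aside the last sampled unit and denote its covariate increments by $e_{0t}$. From the others form $d=\ell^5$ disjoint groups, each made of $\ell^2$ batches of $M=\lfloor(n-1)/\ell^7\rfloor$ units. Put $T_0=n^2/\ell^{100}$ and $\nu=\sqrt{T_0}/M$. For each $t\in(T_0,2T_0]$ and each group $j$, start from $v=0$ and pass through the batches with the update
$$
v\leftarrow v+\frac\nu\ell\sum_{i\in\text{batch}}\Delta y_{it}\,\hat\gamma_i\big\{1-(\hat b_i'\hat\Sigma^{-1}e_{it})\,\hat\gamma_i'v\big\}.
$$
Call the result $\hat v_{jt}$. Let $Q$ be the best uniform approximation to $m$ on $[-\ell^4,\ell^4]$ by a polynomial of degree at most $d$. Let $Q^\sharp$ be the symmetric multi-affine function of $d$ variables with $Q^\sharp(z,\dots,z)=Q(z)$. Define $\hat\mu(\alpha)$ as the average over $t\in(T_0,2T_0]$ of
$$
Q^\sharp(\beta'e_{0t}+\lambda'\hat v_{1t},\ \dots,\ \beta'e_{0t}+\lambda'\hat v_{dt}), \tag{3}
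$$
each term being clipped to $[-6\ell^4,6\ell^4]$.

**Step 5 (scales).** With $\hat a_i=(\hat b_i',\hat\gamma_i')'$, let $\hat\sigma_i$ minimize $\big|\,|\hat\kappa_i|\,\hat\mu(\sigma\hat a_i)/\sigma-1\big|$ over $\sigma\in[1/\ell,\ell]$. Set $\hat\alpha_i=\hat\sigma_i\hat a_i$.

An undefined quantity receives an arbitrary value in its stated range.

## 3 Main Results

### 3.1 Average Rate of Convergence

The loadings are identified only up to an invertible transformation of the factors. Step 2 selects $H=\sqrt T(f_{t_1},\dots,f_{t_r})^{-1}$, with $T=n^4$, so we use the loss
$$
\mathcal L=\Big\{\frac1N\sum_{i=1}^N\big(|\hat\beta_i-\beta_i|^2+|\hat\lambda_i-H'^{-1}\lambda_i|^2\big)\Big\}^{1/2}.
$$
From here $T$ again denotes the full sample length.

**Theorem 3.1.** *Let Assumptions 1–3 hold and let $N,T\to\infty$ in any manner. Then $H$ and $H^{-1}$ are $O_P(1)$. The following bounds hold with probability tending to one, uniformly over the models satisfying the assumptions.*

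*(i) For any $\eta>0$, if $\eta'$ is small enough, then $\mathcal L\le(T^{-1/4}+N^{-1})^{1-\eta}$.*

*(ii) If Assumption 4 also holds, then for a constant $C$,*
$$
\mathcal L\le\{\log\min(N,T)\}^C\,(T^{-1/4}+N^{-1}).
$$

The coefficients are thus collectively consistent with no restriction on $N/T$. This includes panels with $N\ll\sqrt T$, in which on most dates no index is near zero.

### 3.2 Lower Bounds

Fix the logit or probit link. Let $\mathcal P$ be the class of models satisfying Assumptions 1–4 with $\varepsilon_t^v\in\mathbb R^{r+1}$. We take $c_0$ small enough, and the $C_p$ large enough, for $\mathcal P$ to contain the explicit designs of Section B. Write $\mathcal L_\beta=(N^{-1}\sum_i|\hat\beta_i-\beta_i|^2)^{1/2}$. This does not involve $H$ and is at most $\mathcal L$. Infima below are over all estimators.

**Theorem 3.2.** *There is $c>0$ such that, for all $N\ge2r$ and $T\ge2$,*
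$$
\inf\ \sup_{\mathcal P}P\Big(\mathcal L_\beta\ge c\Big\{\frac1{T^{1/4}}+\frac1{N\sqrt{\log T}}\Big\}\Big)\ge\frac14 .
$$
*The bound with the first term alone holds even if the factors are observed.*

**Corollary 3.1.** *The minimax rate over $\mathcal P$ is $T^{-1/4}+N^{-1}$ up to powers of $\log T$. If $N\asymp T^a$ with $a>0$, it is $T^{-\min(a,1/4)+o(1)}$.*

In wide panels, (2) has no logarithm, and KWY's Theorem 3.1 gives a faster average rate orthogonally to $\alpha_i$. The next result explains why our Theorem 3.1 has neither feature.

**Theorem 3.3.** *Let $T\to\infty$ and $N\ge T^{3/4}$. The following hold even if the factors are observed.*

*(i) For some $c>0$, $\ \inf\sup_{\mathcal P}P(\mathcal L_\beta\ge cT^{-1/4}\sqrt{\log T})\to1$.*

*(ii) If $q\ge2$, then for every $\eta>0$, $\ \inf\sup_{\mathcal P}P\{(N^{-1}\sum_i|\hat b_i-b_i|^2)^{1/2}\ge T^{-1/4-\eta}\}\to1$.*

**Remark 1.** Theorem 3.3 is driven by the few units whose index leaves zero early and does not return. Assumption 5 of KWY bounds the inverses of all $N$ normalized Hessians and thereby excludes such units. Without a restriction of that kind, no estimator attains (2) uniformly when $N\ge T$. Dual rates for a single fixed unit are not affected.

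## 4 Conclusion

For the binary factor model with integrated indices, the minimax rate for the coefficients is $T^{-1/4}+N^{-1}$ up to logarithmic factors, whatever the shape of the panel. The exact powers of the logarithms remain open. We have not improved KWY's bounds for the factors or their limit distributions, and we do not know whether maximum likelihood attains the minimax rate. Our estimator is designed to establish that rate. Step 2 is an exhaustive search, and the powers of $\ell$ are far too large for practical use.

## Supplementary Material

### A Proof of Theorem 3.1

#### A.1 Conventions and two lemmas

Here $T=n^4$ and $n$ is large. An event is *negligible* if its probability is $O(n^{-k})$ for every $k$, uniformly over models and indices. We write $X\prec Y$ if $|X|\le\ell^CY$ off a negligible event. Exponents of $\ell$ never depend on $\eta'$, so each power of $\ell$ below may be assumed smaller than $\sqrt n$.

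Polynomially many negligible events can be discarded together. They can also be discarded inside conditional expectations of variables with polynomially bounded second moments, by the Cauchy–Schwarz and Markov inequalities. In particular, the inequalities of Hoeffding, Bernstein and Azuma apply, after truncation, to variables that are $\prec1$.

Setting $\Pi_k^e=\Pi_k^v=0$ for $k\ge\ell$ changes $x_{it},f_t,\Sigma$ and the relevant values of $\mu$ by less than any power of $1/n$, off a negligible event. Since $\Psi$ has a bounded density, off a negligible event it changes none of the outcomes of the at most $n+2$ units entering a given $\hat\alpha_i$. We therefore work with the truncated filters. The estimator is still computed from the original covariates, but every inequality below tolerates a perturbation of this size.

Unit $i$ is *typical up to $s$* if $x_{i0}$ and its $\varepsilon^e_{it},\epsilon_{it}$ dated in $[-\ell,s]$ are bounded by $\ell$, and $|x_{it}-x_{it'}|\le\frac12\ell^2|t-t'|^{1/2}$ for $0\le t,t'\le s$. The factor is *typical* if the analogous bounds hold up to $T$. Failure is negligible. For typical paths, $|e_{it}|,|v_t|\le C\ell$ and
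$$
|w_{it}|\le C\ell\quad\text{at every switch}. \tag{A.1}
$$
By Hoeffding's inequality for sampling without replacement, off a negligible event the average of $\gamma_i\gamma_i'$ over each fold and each batch is $\succeq cI$. We fix such a sample of units.

Let $\mathcal E_R$ be the event that the factor is typical, $|H|,|H^{-1}|\le R$, and $\max_{t\le2T_0}|f_t|\le R\sqrt{T_0}$. The invariance principle applies along any sequence of admissible models, and the values of a nondegenerate $r$-dimensional Brownian motion at $r$ distinct positive times are a.s. linearly independent. Hence $\liminf_nP(\mathcal E_R)\to1$ uniformly as $R\to\infty$. Multiplicative constants below may depend on $R$, but exponents do not. It suffices to prove that $\mathcal L\le\ell^C/n$ on $\mathcal E_R$, off an event of probability $o(1)$.

Let $\mathcal F_s$ be generated by all factor variables and by the units' variables dated at most $s$. Write $E_s$ and $P_s$ for conditioning on it.

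**Lemma A.1.** *Let the factor be typical, $s\ge0$ and $u=t-s\ge2\ell$. There is a function $p\ge0$ of $f_{t-\ell}$ and the history of unit $i$ up to $s$ with the following properties.*

*(a) Up to errors bounded by $\ell^C/u$,*
$$
E_s\Delta y_{it}=p\,\gamma_i'v_t,\qquad E_s(\Delta y_{it}e_{it})=p\,\Sigma b_i,\qquad E_s|\Delta y_{it}|=\frac p{\sigma_i}E\{m(\beta_i'e_{it}+\lambda_i'v_t)\mid v_t\}.
$$

*(b) We have $p\le Cu^{-1/2}$ and $P_s(\Delta y_{it}\ne0)\le C\ell u^{-1/2}$. Given $\mathcal F_s$, the projection of $x_{it}$ on any $k$-dimensional subspace has density at most $Cu^{-k/2}$.*

*(c) Suppose that $i$ is typical up to $s$, $u\ge\ell^5$, $|w_{is}|\le2\sqrt u$ and $|f_t-f_s|\le a\sqrt u$ with $a\ge1$. Then $p$, and the conditional density of $w_{it}$ on $[-\sqrt u,\sqrt u]$, are at least $ce^{-Ca^2}u^{-1/2}-C/u$.*

*Proof.* Write $w_{i,t-1}=V+Y+\chi$, where
$$
V=\sum_{s<j\le t-\ell}b_i'\Pi^e(1)\varepsilon^e_{ij},\qquad Y=w_{is}+\zeta+\gamma_i'(f_{t-\ell}-f_s).
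$$
Here $\zeta$ is the remaining effect of covariate innovations dated at most $s$, so $|\zeta|\le C\ell$ for a typical history. The term $\chi$ collects $\gamma_i'(f_{t-1}-f_{t-\ell})$ and the covariate innovations dated after $t-\ell$. Its conditional $L^4$ norm is $O(\ell^2)$.

The characteristic function of $V$ is bounded by $(1+c\omega^2)^{-cu}$. By Fourier inversion, its density $p_V$ is bounded by $Cu^{-1/2}$ and has Lipschitz constant $C/u$. Using third moments as well, $p_V$ is uniformly within $C/u$ of the centred normal density with the same variance. The same inversion gives the bound on projections. Set $p=p_V(-Y)$.

Put $Z=\Delta w_{it}-\Delta\epsilon_{it}/\sigma_i$. Given $\mathcal F_s$, the variable $V$ is independent of $(\chi,e_{it},\epsilon_{i,t-1},\epsilon_{it})$. Moreover $\Delta y_{it}=\operatorname{sign}(Z)\mathbb I\{V\in I\}$ for an interval $I$ of length $|Z|$ lying within $|\chi|+|\epsilon_{i,t-1}|/\sigma_i+|Z|$ of $-Y$. Integrating out $V$ gives $pZ$ for $\Delta y_{it}$ and $p|Z|$ for $|\Delta y_{it}|$, with error at most $Cu^{-1}|Z|(|\chi|+|\epsilon_{i,t-1}|+|Z|)$. This proves (a). Since $E_s|Z|\le C\ell$, (b) follows too.

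For (c), we have $|Y|\le Ca\sqrt u$, and $|\chi+\Delta w_{it}|\le\sqrt u$ with conditional probability at least $1/2$. Now use the normal approximation of $p_V$. ∎

The next lemma is the argument of Khasminskii (1959).

**Lemma A.2.** *If events $A_j$ are adapted to $(\mathcal H_j)$ and $\sum_{j>k}P(A_j\mid\mathcal H_k)\le a$ for all $k\ge 0$, where $a\ge1$, then $\sum_j\mathbb I_{A_j}\prec a$.*

*Proof.* The hypothesis also holds at stopping times. After any stopping time, $\lceil2a\rceil$ further events therefore occur with probability at most $1/2$. Iterate $\ell$ times. ∎

Let $\mathcal B$ be a set of dates determined by the factor, the random draws and the units other than $i$. Lemmas A.1(b) and A.2 give
$$
\#\{\text{switches of }i\text{ in }\mathcal B\}\prec(\#\mathcal B)^{1/2}. \tag{A.2}
$$
For $|\omega|=1$, $a\ge1$ and $t-s\ge2\ell$, the Berry–Esseen theorem bounds the probability of $|\omega'f_t|\le a$, given the factor's history up to $s$, by $Ca(t-s)^{-1/2}$. Lemma A.2 and a net of mesh $1/T$ give
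$$
\sup_{|\omega|=1}\#\{t\le\tau:|\omega'f_t|\le a\}\prec a\sqrt\tau. \tag{A.3}
$$

#### A.2 Covariate directions

**Proposition A.1.** *When $S_i(T)\ge1$, we have $|\hat\kappa_i-\kappa_i|+|\hat b_i-b_i|\prec S_i(T)^{-1/2}$.*

*Proof.* Let $G_t=\Delta y_{it}\Sigma^{-1}e_{it}-\kappa_i|\Delta y_{it}|$, and let $\mathcal G_s$ be generated by all variables dated at most $s$. For $t-s\ge2\ell$, the increment $v_t$ is independent of $(\mathcal G_s,f_{t-\ell})$. The leading terms in Lemma A.1(a) therefore cancel after averaging over the factor, because $b_i=\kappa_i\mu(\alpha_i)/\sigma_i$. Thus $E(G_t\mid\mathcal G_s)\prec1/(t-s)$. For $0<t-s<2\ell$ this bound is trivial. Hence $h_s=\sum_{s<t\le T}E(G_t\mid\mathcal G_s)\prec1$.

Sample the martingale $\sum_{t\le s}G_t+h_s$ at the successive switches, capped at $T$. As $G_t$ vanishes between switches, the sampled increments are $\prec1$. By Azuma's inequality its $k$th value is $\prec\sqrt k$, simultaneously for $k\le T$. Taking $k=S_i(T)+1$ gives $\sum_tG_t\prec S_i(T)^{1/2}$. Finally, $|\kappa_i|\asymp1$, and $\hat\Sigma-\Sigma\prec T^{-1/2}$ by $\ell$-dependence. ∎

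#### A.3 Factors

**Proposition A.2.** *For every $A>0$ there is $C_A$ such that on $\mathcal E_R$, off an event of probability $o(1)$, both folds and all dyadic $\tau\le T$ satisfy*
$$
\#\{t\le\tau:|\hat f_t-Hf_t|>\ell^{C_A}(1+\sqrt t/n)\}\le\tau\ell^{-A}.
$$

*Proof.* Fix a fold. By (A.1), the true values rounded to the grid are feasible. Let $K=\ell^{A_1}$, where the integer $A_1$ is large and chosen last. In this proof, exponents hidden in $\ell^C$ and $\prec$ may depend on $A$ but not on $A_1$.

Call a pair $s<t$ *regular* if $|f_t-f_s|\le A_2\sqrt{(t-s)\log\ell}$. By Bernstein's inequality we can fix $A_2$ so that a pair with $t-s\ge\ell^3$ is irregular with probability at most $\ell^{-A-3}$.

For dyadic $\tau\in[K^{10},T/2]$ put
$$
L=\tau/K,\qquad g=\max(1,\tau/n),\qquad h=\max(1,g^2/L),\qquad \rho=3\ell^3\sqrt h.
$$
Then $h\le g\le L$ and $h\le L/K^8$. Cut $(\tau,2\tau]$ into $K$ blocks $(s+L,s+2L]$, and call $s$ the *anchor* of the block and of its dates. A date is regular if it forms a regular pair with its anchor. Unit $i$ is *active* in the block if it is typical up to $s$ and $|w_{is}|\le\sqrt L$. By Lemmas A.1(b) and A.2,
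$$
\text{each unit is active in }\prec\sqrt K\text{ of the }K\text{ blocks}. \tag{A.4}
$$
Given a candidate, write $\theta_i=\tilde b_i'b_i$, $c_i=\tilde b_i-\theta_ib_i$ and $d_{it}=\tilde\gamma_i'\tilde f_t-\theta_i\gamma_i'f_t$. The cell $(i,t)$ is *wrong* if $t$ is regular, $i$ is active at $t$, and
$$
|c_i|\sqrt L>K\rho\qquad\text{or}\qquad|d_{it}|>K^2\rho.
$$
Parts 1–3 condition on a typical factor and show that a feasible candidate has few wrong cells.

*Part 1: one wrong cell.* Fix a candidate. Say that $t'\in(t-h,t]$ *refutes* $(i,t)$ if $t'$ is a switch of $i$ and $|\tilde b_i'x_{it'}+\tilde\gamma_i'\tilde f_t|>\rho$. A feasible candidate has no refutations. We claim that for a wrong cell with anchor $s$, and each such $t'$,
$$
P_s(t'\text{ refutes }(i,t))\ge\ell^{-C}L^{-1/2}. \tag{A.5}
$$
By Lemma A.1(a),(c) and $m\ge m(0)>0$, a switch at $t'$ has conditional probability at least $\ell^{-C}L^{-1/2}$. Off a conditionally negligible event, a switch implies $|w_{it'}|\le C\ell$ and $|x_{it'}|\le C\ell^2\sqrt\tau$. Now
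$$
\tilde b_i'x_{it'}+\tilde\gamma_i'\tilde f_t=c_i'x_{it'}+d_{it}+\theta_i\{w_{it'}+\gamma_i'(f_t-f_{t'})\},
$$
and the last term is at most $\rho$ in absolute value. So a switch that does not refute has $|c_i'x_{it'}+d_{it}|\le2\rho$.

If $|c_i|\sqrt L>K\rho$, such a switch confines the orthogonal coordinates $(b_i'x_{it'},c_i'x_{it'}/|c_i|)$ to a given rectangle of area $C\ell\sqrt L/K$. By Lemma A.1(b), this has probability at most $C\ell/(K\sqrt L)$. Otherwise $|c_i'x_{it'}|\le C\ell^2K^{3/2}\rho$ and $|d_{it}|>K^2\rho$, so every switch refutes. This proves (A.5).

*Part 2: one block.* Fix a residue class of dates modulo $g$. It has $L/g$ dates in each block. Let $\pi$ be the fraction of these at which unit $i$ is wrong, and let $X$ count the refutations of those cells. Their intervals $(t-h,t]$ are disjoint, so $E_sX\ge\ell^{-C}\pi h\sqrt L/g$.

Given the history up to any date in these intervals, Lemma A.1(b) bounds the expected number of later switches in them by
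$$
\ell^C\Big(\sqrt h+h\sum_{j\le L/g}(jg)^{-1/2}\Big)\le3\ell^Ch\sqrt L/g,
$$
where we used $h\ge g^2/L$. Thus $E_sX^2\le\ell^C(h\sqrt L/g)E_sX$. By Cauchy–Schwarz, $P_s(X>0)\ge\ell^{-C}\pi$.

*Part 3: all candidates.* Units are independent given $\mathcal F_s$. In the block anchored at $s$, each $\pi$ is $\mathcal F_s$-measurable and each $X$ is $\mathcal F_{s+2L}$-measurable. Conditioning successively along the blocks of one parity gives
$$
E\Big[\mathbb I\{\text{all }X=0\}\exp\Big(\ell^{-C}\sum\pi\Big)\Big]\le1,
$$
where the sum is over all units and those blocks. These variables involve the candidate only through $(\tilde b_i,\tilde\gamma_i)$ and at most $\tau/g\le n$ vectors $\tilde f_t$. Together these take at most $\exp(Cn\log n)$ values. By Markov's inequality and a union bound, $\sum\pi\prec n$ simultaneously for all feasible candidates. Summing over parities and residue classes,
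$$
\text{a feasible candidate has }\prec n\tau/K\text{ wrong cells in }(\tau,2\tau]. \tag{A.6}
$$

*Part 4: linking dates.* Draw $t_0$ uniformly from $(\tau,2\tau]$, independently of everything else. Each of $t_0,\dots,t_r$ has an anchor and a block length at its own dyadic scale. Except with probability $C/K+C\ell^{-A-3}$, the following hold:

- all these dates are regular;
- any two anchors are at least the larger of their block lengths apart;
- consecutive members of the ordered list formed by $0$ and the anchors are regular pairs.

Condition on such dates and such a typical factor. Applying Lemma A.1(c) from each member of the list to the next shows that a unit is active at all $r+1$ dates with probability at least $\ell^{-C}K^{-(r+1)/2}$, independently across units. For each unit vector $\omega$, at least $cn$ units of the fold have $|\gamma_i'\omega|\ge c$. Chernoff's inequality and a fixed finite net now show that, off a negligible event, for every $\omega$ at least
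$$
\ell^{-C}nK^{-(r+1)/2} \tag{A.7}
$$
units are active at all the dates and have $|\gamma_i'\omega|\ge c$.

Now condition on the data and the factor instead, so that the dates are independent and uniform. By (A.4) and (A.6), the expected number of units active at all the dates and wrong at one of them is at most $\ell^CnK^{-1-r/2}$. This number is smaller than (A.7) except with probability $\ell^CK^{-1/2}\le\ell^{-A-3}$.

Hence, except with probability $C\ell^{-A-3}$, for each $\omega$ some unit with $|\gamma_i'\omega|\ge c$ is active at all the dates and wrong at none. Choose $r$ such units in turn, taking $\omega$ orthogonal to the loadings already chosen. The matrix $\Gamma$ with rows $\gamma_i'$ then has $|\Gamma^{-1}|\le C$. These units have $|c_i|\le K\rho/\sqrt L\le1/4$, so $|\theta_i|\ge1/4$.

Let $\tilde\Gamma$ have rows $\tilde\gamma_i'/\theta_i$, and put $G=\Gamma^{-1}\tilde\Gamma$. Then $|G|\le C\ell$ and
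$$
|G\tilde f_{t_j}-f_{t_j}|\le K^3(1+\sqrt{t_j}/n),\qquad j=0,\dots,r.
$$
On $\mathcal E_R$, the cases $j\ge1$ show that $G$ and $(\tilde f_{t_1},\dots,\tilde f_{t_r})$ are invertible. They also give, for every $t$,
$$
\hat f_t=\sqrt T(G\tilde f_{t_1},\dots,G\tilde f_{t_r})^{-1}G\tilde f_t=\{H+O(K^3/n)\}\,G\tilde f_t.
$$
So $\hat f_t\prec\sqrt t$, which settles all $t\le K^{10}$ when $C_A$ is large. The case $j=0$ gives $|\hat f_{t_0}-Hf_{t_0}|\le K^4(1+\sqrt{t_0}/n)$.

On $\mathcal E_R$, the expected fraction of dates in $(\tau,2\tau]$ violating this last bound is therefore at most $C\ell^{-A-3}$. Markov's inequality and a union bound over the $O(\log n)$ scales finish the proof. ∎

#### A.4 Loadings

From now on, $f_t,v_t,\lambda_i,\gamma_i$ stand for $Hf_t,Hv_t,H'^{-1}\lambda_i,H'^{-1}\gamma_i$, and $\mu$ is transformed accordingly. The indices are unchanged, and $H$ depends only on the factor and the random dates. On $\mathcal E_R$ the earlier bounds change only by constants.

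Let $\mathcal E$ be the part of $\mathcal E_R$ on which the conclusion of Proposition A.2 holds, for a large $A$ fixed below. Put
$$
D_i=\min(1,|\hat\kappa_i-\kappa_i|)+|\hat b_i-b_i|+|\hat\gamma_i-\gamma_i|.
$$
On $\mathcal E$ we have $D_i\le C\ell$.

**Proposition A.3.** *For every $i\le N$, $E(D_i^2\mathbb I_{\mathcal E})\le\ell^C/n^2$.*

*Proof.* We first show that $D_i\prec\tau_i^{-1/4}$ on $\mathcal E$. Write $\tau=\tau_i$. The claim is trivial if $\tau\le\ell^{2A}$, so assume otherwise. Proposition A.1 handles $\hat\kappa_i$ and $\hat b_i$.

Call a date *exceptional* if it is counted in Proposition A.2. At a switch $t\le\tau$ that is not exceptional, (A.1) and $1+\sqrt\tau/n\le2\tau^{1/4}$ give, for all $|\gamma|\le\ell$,
$$
\hat b_i'x_{it}+\gamma'\hat f_t-(\gamma-\gamma_i)'f_t\prec\tau^{1/4}. \tag{A.8}
$$
The exceptional dates do not depend on unit $i$. So (A.2), applied at every dyadic scale, shows that at most $\ell^{C-A/2}\sqrt\tau$ switches up to $\tau$ are exceptional. By (A.2), (A.3) and a net, the same bound holds for the switches with $|\omega'f_t|\le\ell^{-A}\sqrt\tau$, uniformly over unit vectors $\omega$. Here $C$ does not depend on $A$. Fix $A$ so that both counts are at most $S_i(\tau)/10$.

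By (A.8), the median at $\gamma_i$ is $\prec\tau^{1/4}$, and hence so is the median at $\hat\gamma_i$. Take $\omega$ parallel to $\hat\gamma_i-\gamma_i$. Some switch with residual at most the latter median lies in neither excluded set. At that date (A.8) yields $|\hat\gamma_i-\gamma_i|\prec\tau^{-1/4}$.

It remains to prove that, for dyadic $2\le s\le T$,
$$
P(\tau_i<s)\le\ell^C\sqrt{s/T}. \tag{A.9}
$$
Summing over $s$ then gives $E\tau_i^{-1/2}\le\ell^CT^{-1/2}=\ell^C/n^2$.

Let $W_t$ be the random walk in the Beveridge–Nelson decomposition of $w_{it}$, with $W_0=0$. Its increments are i.i.d. with variance $\asymp1$, and $|W_t-w_{it}|\le C\ell$ on typical paths. With $\bar y_t=2y_{it}-1$, consider the martingale
$$
B_t=\sum_{j=2}^t\bar y_{j-1}\Delta W_j=\bar y_tW_t-\bar y_1W_1-\sum_{j=2}^tW_j\Delta\bar y_j.
$$
On typical paths $\bar y_tW_t\ge-C\ell$, so (A.1) gives $B_t\ge-C\ell\{1+S_i(t)\}$. If $\tau_i<s$, then $S_i(t)\le\ell^{-3}\sqrt{2(t+s)}$ for all $t\le T$. Hence
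$$
B_t\ge-C(\ell+\ell^{-2}\sqrt{t+s})\quad\text{for all }t\le T.
$$
Let $\vartheta$ be the first time this inequality fails, capped at $T$. Optional stopping and $E\max_j|\Delta W_j|\le C\ell$ give
$$
E|B_\vartheta|=2EB_\vartheta^-\le C\ell+C\ell^{-2}(\sqrt s+E\sqrt\vartheta).
$$
Off a negligible event, the quadratic variation $\sum_{2\le j\le t}(\Delta W_j)^2$ exceeds $ct$ for all $t\in[\ell,T]$. Apply Davis's inequality. Then integrate Doob's weak $L^1$ inequality over levels in $[1,T]$, and use his $L^2$ inequality above $T$. This gives
$$
E\sqrt\vartheta\le C\ell+CE\max_{t\le\vartheta}|B_t|\le C\ell+C(\log T)E|B_\vartheta|.
$$
Since $\ell^{-2}\log T\to0$, the last two displays imply $E\sqrt\vartheta\le\ell^C\sqrt s$. Thus $P(\vartheta=T)\le\ell^C\sqrt{s/T}$, which proves (A.9). ∎

#### A.5 The function $\mu$

**Proposition A.4.** *On $\mathcal E$, off an event of probability $o(1)$, we have $|\hat\mu-\mu|\le\ell^C/n$ throughout the cube $[-\ell^2,\ell^2]^{q+r}$.*

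*Proof.* *Part 1: deterministic bounds.* The derivative $m'(z)=2E\Psi(z+\epsilon_{it})-1$ has bounded derivatives of all orders. Jackson's theorem gives $|Q-m|=O(\ell^{-k})$ on $[-\ell^4,\ell^4]$ for every $k$. For logit and probit, $m'$ is bounded and analytic on $|\operatorname{Im}z|\le1$, and Bernstein's approximation theorem gives the bound $\ell^Ce^{-c\ell}$. In either setting the error is below every power of $1/n$.

Markov's polynomial inequality gives $|Q^{(j)}|\le2\ell^{4+6j}$ on this interval. Also
$$
Q^\sharp(z+\delta_1,\dots,z+\delta_d)=\sum_{j=0}^d\frac{Q^{(j)}(z)}{j!}\binom dj^{-1}\sum_{\#I=j}\ \prod_{k\in I}\delta_k. \tag{A.10}
$$
For $|z|\le\ell^4$ and $\max_k|\delta_k|\le\ell^{-6}$, this is bounded by $6\ell^4$. It is $6\ell^{10}$-Lipschitz in $\delta$ for the maximum norm. If the $\delta_k$ are independent with $\|\delta_k\|_4\le\ell^{-6}$, its $L^4$ norm is at most $6\ell^4$.

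First run Step 4 with the true $b_i,\gamma_i,\Sigma$, and let $\Phi_t$ be the resulting term (3), unclipped. The error $\xi_k=v-v_t$ after $k$ batches satisfies $\xi_0=-v_t$ and $\xi_k=(I-J_k/\ell)\xi_{k-1}+U_k/\ell$. Here, with sums over batch $k$,
$$
J_k=\nu\sum_i\Delta y_{it}(b_i'\Sigma^{-1}e_{it})\gamma_i\gamma_i',\qquad U_k=\nu\sum_i\Delta y_{it}\gamma_i-J_kv_t.
$$
Any such recursion with symmetric $cI\preceq J_k\preceq CI$ obeys
$$
|\xi_k|\le C\ell e^{-ck/\ell}+C\max_j|U_j|. \tag{A.11}
$$
Subtracting two of them shows that their final values differ by at most
$$
C\max_k|U_k^*-U_k|+C\max_k|J_k^*-J_k|\,\big(\max_k|U_k|+\ell^2e^{-c\ell}\big). \tag{A.12}
$$

*Part 2: bias.* In Parts 2 and 3 we condition on the factor and the random dates, in $\mathcal E_R$, and on a typical set-aside unit. By Lemma A.1(a), the leading terms in the mean of each unit's contribution to $U_k$ cancel. Lemma A.1 with $s=0$ thus gives
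$$
cI\preceq EJ_k\preceq CI,\qquad|EU_k|\le\ell^CT_0^{-1/2}.
$$
Each unit's contribution to $J_k$ or $U_k$ is typically at most $C\nu\ell^2$, and is nonzero with probability at most $C\ell T_0^{-1/2}$. Since $\nu\asymp\ell^{-43}$, Bernstein's inequality shows that $J_k$ and $U_k$ are within $\ell^{-11}$ of their means, both off a negligible event and in $L^4$.

By (A.11), $|\xi_{\ell^2}|\le\ell^{-10}$ off a negligible event. The same bound holds in $L^4$, because $J_k$ is independent of $\xi_{k-1}$. By (A.10), $|\Phi_t|\le6\ell^4$ in both senses.

The batches are independent, so $E\xi_k$ follows the recursion with coefficients $EJ_k,EU_k$. Hence $E\xi_{\ell^2}\prec T_0^{-1/2}$. The groups are independent and $Q^\sharp$ is multi-affine, so expectation passes inside $Q^\sharp$. Therefore
$$
E\Phi_t-m(\beta'e_{0t}+\lambda'v_t)\prec T_0^{-1/2}. \tag{A.13}
$$

*Part 3: variance.* Take $s<t$ in $(T_0,2T_0]$, with $u=t-s$ larger than a suitable power of $\ell$. Let $\mathcal S$ be generated by the pairs $(\Delta y_{is},\Delta y_{is}e_{is})$. Then $\Phi_s$ is $\mathcal S$-measurable, and the units remain independent given $\mathcal S$.

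Let $\nu X$ be the contribution of one unit to $J_k$ or to $U_k$ at date $t$. Lemma A.1 gives $|E_sX|\le\ell^Ca$, where $a=u^{-1/2}$ for $J_k$ and $a=u^{-1}$ for $U_k$. If the unit switches at $s$, then $|E(X\mid\mathcal S)-EX|\le2\ell^Ca$. If it does not, this bound gains the factor $P(\Delta y_{is}\ne0)\le C\ell T_0^{-1/2}$. In each batch, $\prec1$ units switch at $s$. Summing over the batch,
$$
E(J_k\mid\mathcal S)-EJ_k\prec u^{-1/2},\qquad E(U_k\mid\mathcal S)-EU_k\prec u^{-1}.
$$
The conditional means of $\xi_k$ also follow the recursion. By (A.12), conditioning changes the final mean by $\prec u^{-1}+u^{-1/2}T_0^{-1/2}\le 2u^{-1}$. Passing both expectations inside $Q^\sharp$ gives $E(\Phi_t\mid\mathcal S)-E\Phi_t\prec u^{-1}$.

The $L^4$ bound takes care of the negligible event and of small $u$. Thus $|\operatorname{Cov}(\Phi_s,\Phi_t)|\le\ell^C/(1+|t-s|)$, and the average of the $\Phi_t$ has variance at most $\ell^C/T_0$.

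The centred average is a polynomial in $\alpha$ of degree at most $d$. By Markov's polynomial inequality, its supremum on the cube is at most twice its maximum on a grid of $(Cd^2)^{q+r}$ points. Chebyshev's inequality therefore bounds this supremum by $\ell^CT_0^{-1/2}$ with probability $1-o(1)$.

Unconditionally, the average of $m(\beta'e_{0t}+\lambda'v_t)$ differs from $\mu(\alpha)$ by $\prec T_0^{-1/2}$, uniformly on the cube. This follows from $\ell$-dependence, Hoeffding's inequality and a net, applied before the transformation by $H$. Together with (A.13) and $T_0^{-1/2}=\ell^{50}/n$, this proves the proposition for the average of the $\Phi_t$.

*Part 4: estimated directions.* Using $\hat b_i,\hat\gamma_i,\hat\Sigma$ changes each $J_k$ and $U_k$ by $\prec\varpi_t$, where
$$
\varpi_t=\nu\sum_{i\text{ sampled}}|\Delta y_{it}|(D_i+1/n).
$$
If $\varpi_t$ is below a suitable negative power of $\ell$, then (A.12) and (A.10) show that the clipped term differs from $\Phi_t$ by $\prec\varpi_t$. Otherwise the difference is at most $12\ell^4\prec\varpi_t$. By (A.2), the average of $\varpi_t$ is $\prec M^{-1}\sum_{i\text{ sampled}}(D_i+1/n)$. Proposition A.3 and Markov's inequality bound this by $\ell^C/n$ on $\mathcal E$, off an event of probability $o(1)$. ∎

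#### A.6 Completion of the proof

Let $a_i=(b_i',\gamma_i')'$. Since $\Delta\epsilon_{it}$ is symmetric,
$$
\phi_i(\sigma):=\mu(\sigma a_i)/\sigma=E\max(|\Delta w_{it}|,\ |\Delta\epsilon_{it}|/\sigma).
$$
This function is decreasing. Its slope is at most $-c$ on $[c_0/2,2/c_0]$, because $E|\Delta w_{it}|\le C$ and $\Delta\epsilon_{it}$ has unbounded support. Also $|\kappa_i|\phi_i(\sigma_i)=1$. Hence
$$
\big||\kappa_i|\phi_i(\sigma)-1\big|\ge c|\sigma-\sigma_i|/\ell\qquad\text{on }[1/\ell,\ell].
$$
Work on the event of Proposition A.4, and note that $\mu$ is Lipschitz. If $D_i<1$, the criterion of Step 5 is uniformly within $\ell^C(D_i+1/n)$ of the left side above. It follows that $|\hat\alpha_i-\alpha_i|\le\ell^C(D_i+1/n)$. If $D_i\ge1$, this bound is trivial.

Proposition A.3 and Markov's inequality, applied to $N^{-1}\sum_iD_i^2$, now give $\mathcal L\le\ell^C/n$ on $\mathcal E_R$, off an event of probability $o(1)$. The two choices of $\ell$ give (i) and (ii). ∎

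### B Proofs of the Lower Bounds

The covariates are independent standard Gaussian random walks started at zero. Let $W_t\in\mathbb R^r$ be another such walk. Divide the units into $r$ groups of nearly equal size. In group $j$ take $\beta_i=\sigma_i\mathbf e_1$ and $\lambda_i=\sigma_i\mathbf e_j$, where the $\mathbf e_j$ are coordinate vectors.

For both links, $\Psi(-|z|)$ and $\Psi'(z)^2/\{\Psi(z)(1-\Psi(z))\}$ are at most $Ce^{-|z|}$. We also use a standard fact. If a scalar family has Fisher information at most $\mathcal I$, then parameters $\delta$ apart give laws within $\delta\sqrt{\mathcal I}/2$ in total variation.

#### B.1 Proof of Theorem 3.2

It suffices to prove the bound for each of the two terms.

*The term $T^{-1/4}$.* Take $f_t=W_t$ and reveal it. Draw the $\sigma_i$ independently and uniformly from $\{1,1+\delta\}$. The information about $\sigma_i$ is at most $C\sum_tEe^{-|w_{it}|/2}\le C\sqrt T$. For $\delta=cT^{-1/4}$, any rule therefore misclassifies $\sigma_i$ with probability at least $2/5$. With probability at least $1/4$, it then misclassifies at least a fifth of the units. Applying this to the rule that picks the value of $\beta_i$ nearest to $\hat\beta_i$ gives $\mathcal L_\beta\ge\delta/\sqrt{20}$.

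*The term $1/(N\sqrt{\log T})$.* Take $\sigma_i=\sigma\in[2,3]$ in group 1 and $\sigma_i=1$ elsewhere. Let $f_t=W_t+(\xi_t-\xi_0)\mathbf e_1$, where the $\xi_t$ are i.i.d. with density $\psi_\sigma$. For probit, $\psi_\sigma$ is the $\mathbf N(0,1-\sigma^{-2})$ density. For logit,
$$
\psi_\sigma(z)=\frac{\sigma\sin(\pi/\sigma)}{2\pi\{\cosh z+\cos(\pi/\sigma)\}},
$$
whose characteristic function is $\sigma\sinh(\pi\omega/\sigma)/\sinh(\pi\omega)$. In both cases
$$
\epsilon_{it}/\sigma-\xi_t\ \text{ has distribution function }\Psi\text{ for every }\sigma. \tag{B.1}
$$
This is the classical self-decomposability of the two laws. For probit, $v_t$ is simply a Gaussian MA(1) process.

Reveal $W$ and $\xi_0$, which carry $O(1)$ information about $\sigma$. Given these and the covariates, the dates are independent and only group 1 matters. Fix a date $t$, and put $z_i=\mathbf e_1'x_{it}+\mathbf e_1'W_t-\xi_0$ and $k_i=e^{-|z_i|/8}$. Let $i_*$ maximize $k_i$, and put $V=\sum_{i\ne i_*}k_i^2$. By (B.1), $P(y_{it}=1)=\Psi(z_i)$ does not depend on $\sigma$.

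The score of $(\xi_t,(y_{it})_i)$ is $Z=\partial_\sigma\log\psi_\sigma(\xi_t)+\sum_iZ_i$. Given $\xi_t$, the $Z_i$ are independent and centred, with
$$
E(Z_i^2+Z_i^4\mid\xi_t)\le Ce^{-|z_i+\xi_t|}\le Ck_i^2e^{|\xi_t|/4}.
$$
Since $Ee^{|\xi_t|/2}\le C$, we obtain $\|Z\|_4^2\le C(1+V)$.

Let $\mathcal D$ be the event that $y_{it}\ne\mathbb I\{z_i\ge0\}$ for some $i\ne i_*$. Then $P(\mathcal D)\le\min(1,CV^2)$. The information in the outcome vector $y$ is $\sum_y\dot P(y)^2/P(y)$, where $\dot P(y)=E(Z\mathbb I_y)$. The vectors in $\mathcal D$ contribute at most $E(Z^2\mathbb I_{\mathcal D})\le\|Z\|_4^2P(\mathcal D)^{1/2}$.

Exactly two vectors lie outside $\mathcal D$. For each, $P(y)$ equals a marginal probability for unit $i_*$, which is free of $\sigma$, minus the probability of a subset of $\mathcal D$. Hölder's inequality, applied to both expressions for $\dot P(y)$, gives
$$
|\dot P(y)|\le\|Z\|_4\min\{P(y),P(\mathcal D)\}^{3/4}.
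$$
So each of the two also contributes at most $\|Z\|_4^2P(\mathcal D)^{1/2}$. The information at date $t$ is therefore at most
$$
C(1+V)\min(1,V)\le CV\le C\sum_{i\ne j}k_ik_j.
$$
Given $W$ and $\xi_0$, the $z_i$ are independent with densities at most $t^{-1/2}$. Hence $Ek_ik_j\le C/t$ for $i\ne j$, and the total information is at most $CN^2\log T$.

The models with $\sigma=2$ and $\sigma=2+c/(N\sqrt{\log T})$ are thus within $1/2$ in total variation. Their coefficients are separated by a constant multiple of $1/(N\sqrt{\log T})$ in the metric $\mathcal L_\beta$. Le Cam's two-point argument finishes the proof. ∎

#### B.2 Proof of Theorem 3.3

Take $f_t=W_t$, and use the design above with $\sigma_i=1$ for half of the units, so that Assumption 2 holds. The other units have $\lambda_i=0$. Their $\beta_i$ depend on i.i.d. scalar parameters, drawn from a smooth compactly supported prior with finite Fisher information. The posterior is then a product, and the posterior variances $V_i$ are i.i.d. and bounded.

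Let $\mathcal I_i$ bound the Fisher information of unit $i$ given its covariates. The van Trees inequality (Gill and Levit, 1995), applied conditionally on the covariates, gives $EV_i\ge E\{1/(C+\mathcal I_i)\}$.

It is enough to bound this expectation from below, provided that $N\,EV_i\to\infty$. Indeed, project each estimate onto the segment or arc supporting $\beta_i$, which at most doubles its error. Given the data, the squared parameter errors are then independent and bounded, with means at least $V_i$. Chebyshev's inequality, applied to them and to the $V_i$, shows that their average exceeds $cEV_i$ with probability tending to one.

(i) Take $\beta_i=\sigma_i\mathbf e_1$ with $\sigma_i\in[1,2]$. With $z_t=\mathbf e_1'x_{it}$, we may take $\mathcal I_i=C\sum_te^{-|z_t|/2}$. Let $k$ be an integer in $[\log^2T,\sqrt T]$. The sum over $t\le k^2$ has mean $O(k)$. So with probability at least $c$, that sum is at most $Ck$ and $z_{k^2}\ge2k$.

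By the reflection principle, the walk then stays above $k$ until $T$ with probability at least $ck/\sqrt T$. In that case the remaining terms sum to at most $Te^{-k/2}\le1$. Thus $P(\mathcal I_i\le Ck)\ge ck/\sqrt T$, and
$$
EV_i\ge\int_0^\infty\frac{P(\mathcal I_i\le a)}{(C+a)^2}\,da\ge\frac{c\log T}{\sqrt T}.
$$

(ii) We may assume $\eta<1/4$ and ignore all but two covariates. Take $\beta_i=b_i=(\cos\varphi_i,\sin\varphi_i)'$ with $|\varphi_i|\le\theta$, for a small fixed $\theta$. The information is at most $C\sum_t|x_{it}|^2e^{-|\beta_i'x_{it}|}$.

Let $k=\lceil\log^2T\rceil$. With probability at least $c$, the walk stays within $10k$ of the origin until date $k^2$ and is then within $k$ of $(4k,0)$.

Planar Brownian motion started at a fixed interior point of a wedge of angle $a$ stays in it until time $T$ with probability $\asymp T^{-\pi/(2a)}$ (Spitzer, 1958; Bañuelos and Smits, 1997). Consider the wedge $\{(2k,0)+z:|\arg z|<\pi/2-2\theta\}$. By translation and convexity, survival from $x_{i,k^2}$ is at least as likely as survival from $(2k+1,0)$. So the walk stays in this wedge until $T$ with probability at least $cT^{-\pi/(2\pi-8\theta)}$.

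In the wedge, $\beta_i'x\ge k+|z|\sin\theta$ for every admissible $\varphi_i$. On these events we may therefore take $\mathcal I_i\le Ck^4+CTk^2e^{-k}\le Ck^4$. For small $\theta$ and large $T$ this gives $EV_i\ge T^{-1/2-\eta}$, which proves (ii). ∎
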